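\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\title{Doubly Delayed Photons from Gluon Fusion and the LHC Reach\\ for the Dimension-5 Seesaw Portal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Dimension-5 Seesaw Portal, the Higgs boson can decay into two long-lived heavy neutrinos, each of which gives a delayed photon. The current bound on this decay relies on associated production and reaches a branching ratio of $2\%$. We show that gluon fusion can be used instead, by requiring both photons of a diphoton-triggered event to arrive more than 1.5~ns late. We calculate the acceptance analytically, and derive an inequality that bounds the mistimed prompt background in terms of a published ATLAS event count, for timing tails of any shape. For masses of 50--55~GeV and $c\tau=1$~m, the expected limit from the ATLAS Run~2 data is $0.3$--$0.6\%$, provided that the kinematic cuts behind that count keep at least $1\%$ of the diphoton sample. With the CMS delayed-diphoton trigger and the same luminosity, it is $0.05$--$0.13\%$ if the background is negligible. These are projections with an assumed detector efficiency, and not exclusions.
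\end{abstract}

\section{Introduction}
\label{sec:intro}

Neutrino masses can be generated by adding sterile neutrinos $\nu_R$ to the Standard Model, as in the Type-I Seesaw. If these states lie below the electroweak scale, their mixing with the active neutrinos is naturally tiny, and their phenomenology can be dominated by effective operators. Two such operators involve the $\nu_R$ at dimension five:
\begin{equation}
\mathcal L_5\supset\frac{(\alpha_{N\phi})_{ss'}}{\Lambda}(\phi^\dagger\phi)\,\bar\nu_{Rs}\nu^c_{Rs'}
+\frac{(\alpha_{NB})_{ss'}}{\Lambda}\,\bar\nu_{Rs}\sigma^{\mu\nu}\nu^c_{Rs'}B_{\mu\nu}+h.c.
\end{equation}
The Anisimov-Graesser operator~\cite{Anisimov,Graesser} lets the Higgs decay into two heavy neutrinos $N$, and the dipole operator~\cite{Aparici} lets each of them decay into $\nu\gamma$. The latter decay needs mixing, so the photons can be produced about a meter away from the collision.

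This signal was studied by Delgado et al.~\cite{Delgado}, who proposed to trigger on vector boson fusion. Their best benchmark, with a mass of 50~GeV and ${\rm BR}(H\to NN)=21\%$, gave 2.5 events and a projected significance of $2.8\sigma$ in 139~fb$^{-1}$. Duarte, Jones-P\'erez and Manrique-Chavil~\cite{Duarte} later recast the lepton-triggered ATLAS search~\cite{ATLASlep}, and excluded branching ratios down to $2\%$. This is the strongest bound we know of for this signal in the model. For a 60~GeV scalar with the same decay topology, displaced photons reach about $0.5\%$~\cite{Arias}. Production through the dipole operator itself has been considered in~\cite{Chun,Beltran}.

The searches used for these Higgs bounds give up gluon fusion, whose cross section is about a hundred times that of production with a lepton. Gluon fusion was examined in~\cite{Delgado} for the 8~TeV search~\cite{ATLAS8}, and found to fail the cuts on photon energy and missing transverse momentum (MET). In this work we drop the MET requirement, and ask instead that each of the two photons be late.

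The use of timing for exotic Higgs decays was advocated in~\cite{LLW}. ATLAS has used the average time of two photons in a search for displaced $H$ and $Z$ bosons~\cite{ATLASddv}, and CMS has deployed a trigger on two delayed clusters~\cite{CMStrig}. Our contribution is the application to $gg\to H\to NN$, an analytic expression for its acceptance, and an upper bound on the background. No event simulation is used.

In Section~\ref{sec:rates} we fix our benchmarks. Section~\ref{sec:acc} gives the arrival times and the acceptance, and Section~\ref{sec:bkg} the bound on the background. In Section~\ref{sec:lhc} we obtain the reach of ATLAS and CMS. The appendices contain the intermediate numbers and the longer derivations.

\section{Couplings and Decay Rates}
\label{sec:rates}

We consider $H\to N_5N_6$, in the small-splitting scenario of~\cite{Duarte}. The decay $N_6\to N_5\gamma$ is then prompt and its photon is too soft to matter. Each event thus contains two long-lived states of mass $M$ and lifetime $\tau_N$.

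We take normal ordering and no enhancement of the Seesaw mixing, with $N_5$ associated to $m_2=8.6$~meV and $N_6$ to $m_3=50$~meV. The radiative~\cite{Aparici,Delgado} and weak~\cite{Bondarenko} widths of $N_5$ are
\begin{equation}
\Gamma_\gamma=\frac{2}{\pi}c_W^2\left|\frac{(\alpha_{NB})_{56}}{\Lambda}\right|^2M^2m_3~,\qquad
\Gamma_{\rm weak}=n_{\rm eff}\,\frac{G_F^2M^4m_2}{96\pi^3}~.
\end{equation}
The sum over three-body channels gives $n_{\rm eff}\simeq12.7$ in the contact limit. The $W$ and $Z$ propagators raise this to about 16 for $M=50$~GeV and 17 for $M=55$~GeV. Decays through a virtual photon add a few percent~\cite{Delgado}, so we use $1/\tau_N=1.05\,\Gamma_\gamma+\Gamma_{\rm weak}$, and define $B_\gamma=\Gamma_\gamma\tau_N$.

Our benchmarks are shown in Table~\ref{tab:bench}. Both have $M>m_Z/2$, so bounds from $Z\to N_5N_6$~\cite{Aparici,Chun} do not apply. For a given mass and lifetime, the signal depends on the model only through
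\begin{equation}
\mathcal B\equiv{\rm BR}(H\to N_5N_6)\,B_\gamma^2~.
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$M$ [GeV] & $c\tau_N$ [m] & $(\alpha_{NB})_{56}/\Lambda$ [GeV$^{-1}$] & $\Gamma_{\rm weak}$ [GeV] & $B_\gamma^2$\\
\hline
50 & 1 & $5.0\times10^{-5}$ & $3.9\times10^{-17}$ & 0.58\\
55 & 1 & $4.2\times10^{-5}$ & $6.1\times10^{-17}$ & 0.43\\
\hline
\end{tabular}
\caption{\label{tab:bench} Model points for which the reach is evaluated.}
\end{table}

\section{Arrival Times and Acceptance}
\label{sec:acc}

We model the barrel calorimeter as a cylinder of radius $R$, and set $c=1$. We select two barrel photons with transverse energies above thresholds $q_1>q_2$, and with delays
\begin{equation}
\label{eq:sel}
t_{\gamma1},\,t_{\gamma2}>T=1.5~{\rm ns}=0.45~{\rm m}~.
\end{equation}
Events in which both delays exceed 4~ns are vetoed. This removes collisions of satellite bunches, which occur at multiples of 5~ns~\cite{ATLAS8,ATLASddv}. We require no lepton, jet, MET or common vertex.

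Let us begin with the delay, whose kinematics has also been used to reconstruct neutralino decays~\cite{Kawagoe}. A heavy neutrino with energy $E_N$ and momentum $p$ decays after a proper time $\tau$, at $x^\mu=p^\mu\tau/M$. Being a Majorana particle, it emits the photon isotropically in its rest frame, whatever its polarization. The photon energy $E$ is therefore independent of $\tau$, and uniform between $E_\pm=(E_N\pm p)/2$. The photon momentum satisfies $k\cdot p=M^2/2$, so that $k\cdot x=M\tau/2$.

The photon travels a distance $\ell$, and hits the calorimeter at a distance $L$ from the collision. Its delay is $t_\gamma=x^0+\ell-L$. Since $\hat k\cdot\vec x+\ell\le L\le|\vec x|+\ell$, we have
\begin{equation}
\label{eq:delay}
\frac{M\tau}{E_N+p}\le t_\gamma\le\frac{M\tau}{2E}~.
\end{equation}
This holds for any production mode and any detector shape. By the lower bound, the probability that the decay occurs at a transverse radius below $R$ and gives $t_\gamma>T$ is at least
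\begin{equation}
\label{eq:g}
g=\max\left\{0,\ \exp\left[-\frac{T(E_N+p)}{M\tau_N}\right]-\exp\left[-\frac{RM}{p_T\,\tau_N}\right]\right\},
\end{equation}
for every direction of emission. Here $p_T$ is the transverse momentum of the heavy neutrino.

We now turn to the energy thresholds. The reconstruction assumes that photons come from the collision, so the measured transverse energy is $E_T=ER/L$. We count only photons emitted in the forward hemisphere of the $N$ rest frame, that is, those with $E>E_N/2$. As the decay must also be late, these hit the calorimeter near the point at which the $N$ was aimed, and we approximate $R/L\simeq p_T/p$. The fraction of decays that we count above a threshold $q$ is then $(E_+-q\,p/p_T)/p$, or
\begin{equation}
\label{eq:f}
f(q)=\frac12\left(1+\frac{E_N}{p}\right)-\frac{q}{p_T}~,\qquad\text{truncated to }0\le f\le\frac12~.
\end{equation}
We set $f=0$ if the $N$ points outside the barrel. The two decays are independent at fixed parent momenta, so the acceptance of the pair is
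\begin{equation}
\label{eq:A}
A=g_1\,g_2\left[f_1(q_1)f_2(q_2)+f_1(q_2)f_2(q_1)-f_1(q_1)f_2(q_1)\right].
\end{equation}

For a Higgs with rapidity $y$ and no transverse momentum, decaying at a polar angle $\theta_*$ in its rest frame, the two heavy neutrinos have
\begin{equation}
\label{eq:kin}
E_N=\frac{m_H}{2}\cosh y\pm p_*\cos\theta_*\sinh y~,\qquad p_T=p_*\sin\theta_*~,
\end{equation}
where $p_*^2=m_H^2/4-M^2$. The acceptance is confined to $|y|\lesssim1$, where the rapidity distribution is nearly flat. The number of signal events is thus $s=Y\mathcal B$, with
\begin{equation}
\label{eq:Y}
Y=\epsilon\,r\,\mathcal L_{\rm int}\,\frac{d\sigma}{dy}\,I~,\qquad I=\int_{-\infty}^{\infty}dy\int_0^1d\cos\theta_*\,A~.
\end{equation}
We use $d\sigma/dy=11$~pb for gluon fusion~\cite{Dulat}, and ignore all other production modes. The factor $r$ accounts for the transverse momentum of the Higgs, which speeds up one of the heavy neutrinos and shortens its delay. It costs about half of the signal. Both $I$ and $r$ are evaluated in Appendix~\ref{app:num}.

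The factor $\epsilon$ is the efficiency for the pair to pass identification, isolation and the satellite veto. The ATLAS loose identification is over $95\%$ efficient for photons pointing within 250~mm of the origin, and about $75\%$ efficient at 700~mm~\cite{ATLAS8}. The medium identification loses a few percent more~\cite{ATLASddv}. Our photons typically point a few hundred millimeters away, and we assume $\epsilon=0.5$.

The accuracy of Eqs.~(\ref{eq:g}) and (\ref{eq:f}) is examined in Appendix~\ref{app:corr}. For central decays and the ATLAS thresholds, the effects they leave out change $A$ by about $+23\%$ for $M=50$~GeV and $-12\%$ for $M=55$~GeV.

\section{Constraints on the Timing Background}
\label{sec:bkg}

The main background consists of prompt photons, or jets faking them, with mismeasured times. ATLAS describes the measured times by a contribution common to the event and an independent one for each photon~\cite{ATLASlep,ATLASddv}:
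\begin{equation}
\label{eq:model}
t_{\gamma i}=u+\delta_i~.
\end{equation}
The collision time $u$ is taken as Gaussian, with width $\sigma_u=0.19$~ns. The errors $\delta_i$ have a core of width 0.05--0.15~ns, and non-Gaussian tails. We leave the tails arbitrary, and allow them to differ between the two photons. We assume that $u$, $\delta_1$ and $\delta_2$ are independent, and that each $\delta_i$ lies between 0 and 0.4~ns with probability at least $0.45$.

The tails are constrained by existing data. The search in~\cite{ATLASddv} counts events with two positive times whose average exceeds 0.9~ns. Let $P$ be the probability that a prompt pair falls in this bin, and $D$ the probability that it satisfies Eq.~(\ref{eq:sel}). One large error is enough for the former, while the latter needs two. In Appendix~\ref{app:bkg} we prove that, under the assumptions above,
\begin{equation}
\label{eq:D}
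D\le22\,P^2+4\times10^{-9}~.
\end{equation}

Now let $N_{\gamma\gamma}$ be the size of the inclusive diphoton sample. The published count is taken after further cuts on MET and on the diphoton system, which keep a fraction $1/F$ of this sample. We assume that these cuts do not bias the timing errors. The mean number of prompt events in the published bin is then $n=N_{\gamma\gamma}P/F$, and our background $b\le N_{\gamma\gamma}D$ obeys
\begin{equation}
\label{eq:b}
b\le22\,\frac{(nF)^2}{N_{\gamma\gamma}}+4\times10^{-9}\,N_{\gamma\gamma}~.
\end{equation}

This bound does not cover sources that delay both photons together, such as beam halo or cosmic rays. These were considered negligible in the diphoton search of~\cite{ATLAS8}, and we neglect them as well. The independence of the errors can be tested on events with two negative times.

\section{Searches for Doubly Delayed Photons at the LHC}
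\label{sec:lhc}

We quote expected $95\%$~C.L.\ limits from the CL$_s$ method~\cite{Read}, for a known background and an observed count equal to it. For $b=0$, 5 and 41, the excluded signals are $s_{95}=3.0$, 6.3 and 14.4 events. The limit on $\mathcal B$ is $s_{95}/Y$, and that on the Higgs branching ratio is $s_{95}/(YB_\gamma^2)$. Our results are collected in Table~\ref{tab:res}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
 & & & & & \multicolumn{3}{c|}{Limit on ${\rm BR}(H\to N_5N_6)$}\\
 & $M$ [GeV] & $10^3I$ & $r$ & $Y$ & $b=0$ & $b=5$ & $b=41$\\
\hline\hline
ATLAS & 50 & 5.2 & 0.50 & $2.0\times10^3$ & $0.26\%$ & $0.55\%$ & $1.3\%$\\
ATLAS & 55 & 5.0 & 0.61 & $2.3\times10^3$ & $0.30\%$ & $0.63\%$ & $1.4\%$\\
\hline
CMS & 50 & 12.6 & 0.42 & $4.0\times10^3$ & $0.13\%$ & $0.27\%$ & $0.61\%$\\
CMS & 55 & 31.0 & 0.54 & $1.3\times10^4$ & $0.05\%$ & $0.11\%$ & $0.26\%$\\
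\hline
\end{tabular}
\caption{\label{tab:res} Yields and expected limits for 139~fb$^{-1}$ and $\epsilon=0.5$. The bound of~\cite{Duarte} is $2\%$ at its best point. For ATLAS, the last two columns correspond to the ceiling in Eq.~(\ref{eq:bnum}) with $F=100$ and $F=300$. For CMS, the values of $b$ are illustrative.}
\end{table}

\subsection{13 TeV ATLAS Diphoton Sample (2023)}

The sample of~\cite{ATLASddv} corresponds to 139~fb$^{-1}$. It was recorded with the standard diphoton triggers, which are fully efficient for $q_1=40$~GeV and $q_2=30$~GeV. We keep these thresholds, and take $R=1.5$~m and $|\eta|<1.37$.

In the bin with average time above 0.9~ns, ATLAS observes 4 events and expects $10.2\pm3.0$. The observed count alone implies $n<9.15$ at $95\%$~C.L., whether or not it contains signal. The diphoton cross section above these thresholds is about 31~pb~\cite{ATLASgg}, or $4\times10^6$ events. Inefficiencies reduce this number and fakes increase it, and we use it as our reference for $N_{\gamma\gamma}$. Eq.~(\ref{eq:b}) then gives
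\begin{equation}
\label{eq:bnum}
b\le4.6\left(\frac{F}{100}\right)^2+0.02~.
\end{equation}
A larger sample lowers the first term. We have not determined $F$, which is a ratio of two event counts available to the collaboration, so we keep it as a parameter. Notice that simply removing the extra cuts would leave up to $nF\simeq900$ events for $F=100$. It is the separate requirement on each photon that makes the inclusive search viable.

For $F\le100$, the expected limit lies between $0.3\%$ and $0.6\%$. This is a factor of three to eight below the best point of~\cite{Duarte}, using the same running period, and an improvement remains for $F=300$. In terms of $\mathcal B$, the range for $F\le100$ is $0.13$--$0.32\%$, which is also below the $0.5\%$ found for a 60~GeV scalar in~\cite{Arias}.

For $M=50$~GeV and the $21\%$ branching ratio used in~\cite{Delgado}, we find about 240 events, to be compared with the 2.5 obtained there for a similar dipole coupling. That branching ratio corresponds to $(\alpha_{N\phi})_{56}/\Lambda=6.4\times10^{-5}$~GeV$^{-1}$. Since ${\rm BR}/(1-{\rm BR})$ is quadratic in the coupling, a limit of $0.55\%$ translates into
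\begin{equation}
(\alpha_{N\phi})_{56}/\Lambda\lesssim9\times10^{-6}~{\rm GeV}^{-1}~.
\end{equation}

The gain does not require a tuned lifetime. For central decays and $M=50$~GeV, the factor $g^2$ at $c\tau_N=0.5$, 2 and 5~m is 0.29, 0.99 and 0.37 times its value at 1~m. The range in mass is more limited. For central decays, $g$ vanishes below $M\simeq40$~GeV, where the heavy neutrinos are too fast, and $f(q_1)$ vanishes above 60~GeV, where the photons are too soft.

\subsection{13.6 TeV CMS Delayed-Diphoton Trigger (2026)}

In Run~3, CMS has operated a trigger on two delayed calorimeter clusters with transverse energies above 22 and 12~GeV~\cite{CMStrig}. We take $q_1=25$~GeV, $q_2=15$~GeV, $R=1.29$~m and $|\eta|<1.44$, and assume that Eq.~(\ref{eq:sel}) lies on the trigger plateau. To ease the comparison, we keep the same luminosity, cross section and efficiency as before.

The lower thresholds increase the yield by a factor of two for $M=50$~GeV, and of more than five for $M=55$~GeV. The bracket in Eq.~(\ref{eq:A}) is now almost always at its maximum of $1/4$. This means that the estimate is limited by our restriction to forward emission, and leaves out many events that would pass the cuts.

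With negligible background, the reach is $0.05$--$0.13\%$, a factor of 15 to 35 below the current bound. However, the ATLAS count does not constrain the timing tails of CMS, and we have no estimate of $b$ in this case. The argument of Appendix~\ref{app:bkg} would provide one, given an analogous count in a sample triggered without timing.

\section{Conclusions}

We have shown that exotic Higgs decays in the Dimension-5 Seesaw Portal can be sought in gluon fusion, by requiring two delayed photons and nothing else. The acceptance follows from simple kinematic expressions. Under the stated timing model, the prompt background is bounded by the square of a tail probability that ATLAS has already constrained.

For masses of 50--55~GeV and decay lengths around a meter, data already recorded by ATLAS should be sensitive to branching ratios of $0.3$--$0.6\%$, compared with the present $2\%$. The CMS delayed-diphoton trigger could extend this to $0.05\%$.

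These numbers improve on the sensitivity of earlier work, but they are not a new exclusion, as we know of no published event count for our selection. They rest on approximate kinematics, on an assumed efficiency, and on $F\le100$ for ATLAS or a small background for CMS. We claim no improvement for lighter heavy neutrinos. An observed limit requires a detector simulation, and a count of the events in the existing samples that satisfy Eq.~(\ref{eq:sel}).

\appendix

\section{Numerical evaluation}
\label{app:num}

We take $m_H=125$~GeV, and evaluate $I$ by the midpoint rule with step 0.2 in $y$ and $\cos\theta_*$. Including negative $y$, this gives $I=0.08\sum A$, with all non-zero terms listed in Table~\ref{tab:grid}.

As an example, consider ATLAS with $M=50$~GeV, $y=0.3$ and $\cos\theta_*=0.1$. Eq.~(\ref{eq:kin}) gives $p_T=37.3$~GeV, $E_N=(66.5,\,64.2)$~GeV and $p=(43.8,\,40.3)$~GeV. Then $f(40)=(0.187,\,0.225)$, $f(30)=(0.455,\,0.493)$ and $g=(0.237,\,0.257)$, so that $A=9.3\times10^{-3}$.

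\begin{table}[h]
\centering
\begin{tabular}{|c|c||ccccc||cccc|}
\hline
 & & \multicolumn{5}{c||}{$M=50$~GeV} & \multicolumn{4}{c|}{$M=55$~GeV}\\
 & $\cos\theta_*$ & $y=0.1$ & 0.3 & 0.5 & 0.7 & 0.9 & $y=0.1$ & 0.3 & 0.5 & 0.7\\
\hline\hline
ATLAS & 0.1 & 13.8 & 9.3 & 3.9 & 1.1 & 0 & 24.5 & 7.8 & 0 & 0\\
 & 0.3 & 12.4 & 7.9 & 3.1 & 0.7 & 0 & 17.2 & 5.7 & 0 & 0\\
 & 0.5 & 6.4 & 4.1 & 1.9 & 0 & 0 & 4.0 & 2.7 & 0 & 0\\
 & 0.7 & 0 & 0.2 & 0 & 0 & 0 & 0 & 0 & 0 & 0\\
\hline
CMS & 0.1 & 12.8 & 10.3 & 6.5 & 2.9 & 0.6 & 35.4 & 30.4 & 22.6 & 13.5\\
 & 0.3 & 14.3 & 11.6 & 7.5 & 3.4 & 0 & 37.1 & 32.1 & 24.2 & 0\\
 & 0.5 & 17.7 & 14.8 & 10.0 & 0 & 0 & 40.8 & 35.7 & 27.4 & 0\\
 & 0.7 & 24.1 & 21.4 & 0 & 0 & 0 & 46.7 & 41.9 & 0 & 0\\
\hline
\end{tabular}
\caption{\label{tab:grid} Values of $10^3A$ from Eq.~(\ref{eq:A}), for $c\tau_N=1$~m.}
\end{table}

We estimate the recoil factor at $y=\cos\theta_*=0$, and apply it to the whole integral. For a Higgs transverse momentum $p_H$, and a decay at azimuth $\chi$ with respect to it, one has $p_T=p$ and
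\begin{equation}
E_N=\frac12\sqrt{m_H^2+p_H^2}\pm\frac{p_*\,p_H}{m_H}\cos\chi~.
\end{equation}
Averaging over $\chi=\pi/8$ and $3\pi/8$, the ratios $A(p_H)/A(0)$ are:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$p_H$ [GeV] & ATLAS, 50 & ATLAS, 55 & CMS, 50 & CMS, 55\\
\hline
10 & 0.96 & 0.99 & 0.93 & 0.97\\
30 & 0.61 & 0.86 & 0.42 & 0.71\\
50 & 0.18 & 0.54 & 0.06 & 0.32\\
\hline
\end{tabular}
\end{center}
We obtain $r$ by weighting the rows with $1/3$, $1/4$ and $1/8$. These are round values for the fractions of the gluon fusion spectrum~\cite{Bizon} in the ranges 0--20, 20--40 and 40--60~GeV. Events above 60~GeV are discarded.

\section{Corrections to the acceptance}
\label{app:corr}

The first correction comes from using the lower bound in Eq.~(\ref{eq:delay}). The photon hits the calorimeter at $x^\mu+\ell k^\mu/E$. The square of this four-vector is $\tau^2+M\tau\ell/E$, and also $(L+t_\gamma)^2-L^2$. Substituting $\ell=L+t_\gamma-E_N\tau/M$, we find the exact relation
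\begin{equation}
(E_N-E)\,\tau^2-M(L+t_\gamma)\,\tau+E\,t_\gamma(2L+t_\gamma)=0~.
\end{equation}
Its smaller root at $t_\gamma=T$ gives the earliest decay that is accepted. We evaluate it for $y=\cos\theta_*=0$ and $L=1.5$~m, at the midpoints of the energy ranges above and below 40~GeV. For $M=50$~GeV the roots are 0.84 and 0.70~m, instead of the 0.90~m used in Eq.~(\ref{eq:g}), and $A$ increases by $34\%$. For $M=55$~GeV they are 0.72 and 0.61~m, instead of 0.75~m, and $A$ increases by $20\%$.

The second correction comes from the position of the hit. Let $\beta=p/E_N$ and $\zeta=|p_z|/p_T$, and let the decay occur at a transverse radius $(1-w)R$. We denote by $a_1$ and $a_2$ the components of $\hat k$ orthogonal to $\vec p$, with $a_1$ pointing towards larger $|\eta|$. The corresponding components of the hit direction are $a_i\,\ell/L$, where $\ell/L\simeq w\,[1+(1-w)\zeta a_1]$. To second order in the $a_i$, the condition $E_T>q$ reads
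\begin{equation}
\left[C+w(1-w)\zeta^2+\frac{w^2}{2}(1+\zeta^2)\right]a_1^2+\left[C-\frac{w^2\zeta^2}{2}\right]a_2^2+w\zeta a_1<X~,
\end{equation}
with $C=\beta/[2(1-\beta)]$ and $X=\ln[E_+p_T/(p\,q)]$. Eq.~(\ref{eq:f}) corresponds to $w=0$. Comparing the areas of the two ellipses gives
\begin{equation}
\frac{\delta f}{f}\simeq-\frac{1-\beta}{\beta}\left[\frac{w^2}{2}+w(1-w)\zeta^2-\frac{w^2\zeta^2}{2X}\right].
\end{equation}
For central decays $\zeta=0$, and the average of $w^2$ over the accepted proper times is 0.13 for $M=50$~GeV and 0.27 for $M=55$~GeV. The pair acceptance then decreases by $8\%$ and $27\%$, respectively. Together with the first correction, this gives the figures quoted in Section~\ref{sec:acc}.

Finally, the upper bound in Eq.~(\ref{eq:delay}) shows that a delay above 4~ns requires $\tau>(2E/M)\times1.2$~m. Taking $E>40$~GeV for one photon and $E>E_N/2$ for the other, the satellite veto removes less than $2\%$ of the central events for $M=50$~GeV, and at most $13\%$ for $M=55$~GeV. This loss is part of $\epsilon$.

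\section{Derivation of the background bound}
\label{app:bkg}

Let $Q(x)$ be the probability that a standard Gaussian variable exceeds $x$. We write $T_0=1.8$~ns, $\delta_0=0.4$~ns and $\omega=0.45$. By assumption ${\rm Prob}(0\le\delta_i\le\delta_0)\ge\omega$, and $P$ is the probability that both times are positive and their sum exceeds $T_0$. We define
\begin{equation}
h(\delta)=Q\left(\max\left\{0,\frac{T_0-\delta}{2\sigma_u}\right\}\right),\qquad
H_i=\big\langle h(\delta_i)\,\Theta(\delta_i-\delta_0)\big\rangle~,
\end{equation}
where the brackets denote the average over $\delta_i$, and $\Theta$ restricts it to $\delta_i>\delta_0$.

We first bound $P$ from below. Consider the events with
\begin{equation}
\delta_1>\delta_0~,\qquad0\le\delta_2\le\delta_0~,\qquad u>\max\{0,(T_0-\delta_1)/2\}~.
\end{equation}
Both times are positive, and their sum is $2u+\delta_1+\delta_2>T_0$. By independence, these events have probability at least $\omega H_1$. Exchanging the photons gives a disjoint set, with probability at least $\omega H_2$. Therefore $\omega(H_1+H_2)\le P$, which implies
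\begin{equation}
\label{eq:HH}
H_1H_2\le\frac{P^2}{4\omega^2}~.
\end{equation}

Next, let $x=(T-\delta)/\sigma_u$ and $x_0=(T_0-T)/\sigma_u$. For $\delta\le T_0$ we have $h(\delta)=Q[(x+x_0)/2]$. Since $\ln Q$ is concave, $h(\delta)^2\ge Q(x)\,Q(x_0)$. For $\delta>T_0$ we have instead $h(\delta)^2=1/4\ge Q(x)/4$. In both cases,
\begin{equation}
\label{eq:K}
Q\left(\frac{T-\delta}{\sigma_u}\right)\le K\,h(\delta)^2~,\qquad K=\max\left\{4,\frac{1}{Q(x_0)}\right\}.
\end{equation}

We can now bound $D$. At fixed $\delta_1$ and $\delta_2$, the probability that both times exceed $T$ is the smaller of the two numbers $Q[(T-\delta_i)/\sigma_u]$. If either error is at most $\delta_0$, this is at most $Q[(T-\delta_0)/\sigma_u]$. Otherwise, we bound the smaller number by the geometric mean of the two, which by Eq.~(\ref{eq:K}) is at most $K\,h(\delta_1)h(\delta_2)$. Averaging over the independent errors and using Eq.~(\ref{eq:HH}), we obtain
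\begin{equation}
D\le Q\left(\frac{T-\delta_0}{\sigma_u}\right)+\frac{K}{4\omega^2}\,P^2~.
\end{equation}
For $T=1.5$~ns and $\sigma_u=0.19$~ns, we have $Q(x_0)=0.057$, so that $K/(4\omega^2)=21.6$. The first term is $Q(5.79)=3.5\times10^{-9}$. This proves Eq.~(\ref{eq:D}).

\end{document}
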